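\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Meromorphic solutions of a multi-ion electrodiffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conte, Rogers and Schief listed the parameters for which the general solution of
the steady $m$-ion electrodiffusion system is single-valued. It is shown that,
when the total flux is nonzero, one transcendental meromorphic solution already
forces the parameters onto their list. When the total flux vanishes, any
transcendental meromorphic solution off the list is elliptic or trigonometric.
Such exceptions exist: a three-ion elliptic family is found, and it is the only
exception when no valence is twice another. For $m\ge7$ all meromorphic
solutions are obtained.
\end{abstract}

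\section{Introduction}

The Nernst--Planck equations, coupled to Poisson's equation, describe how ions
cross a membrane or a liquid junction. For steady one-dimensional transport,
with ions of equal valence grouped together, they read \cite{Leuchtag}
\begin{equation}
n_i'=\nu_i n_i p-c_i\quad(i=1,\dots,m),\qquad p'=\sum_{i=1}^m\nu_i n_i .
\label{sys}
\end{equation}
Here $p$ is the electric field, $n_i\not\equiv0$ is the concentration of the
ions of valence $\nu_i$, and the constant $c_i$ measures their flux. We allow
any distinct nonzero real $\nu_i$ and any complex $c_i$. Every solution obeys
\begin{equation}
\frac{p^2}{2}=\sum_{i=1}^m n_i+L,\qquad L=Cx+K,\qquad C=\sum_{i=1}^m c_i,
\label{int}
\end{equation}
for some constant $K$. The scaling
$(\nu_i,p,n_i,c_i)\mapsto(\lambda\nu_i,p/\lambda,n_i/\lambda^2,c_i/\lambda^2)$
preserves the system. A subscript $[s]$ will refer to the ion of valence $s$.

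Bass \cite{Bass} reduced the case of two opposite valences to the second
Painlev\'e equation PII. Conte, Rogers and Schief \cite{CRS} then found all
parameters for which the general solution is single-valued. Up to scaling, their
list of valences and fluxes is
\begin{equation}
\left\{
\begin{array}{ll}
\{2\},\ \{2,1\},\ \{2,-2\}: & \text{any fluxes},\\
\{2,-1\},\ \{2,1,-1,-2\}: & \text{all }c_i=0,\\
\{2,1,-1\}: & c_{[-1]}=0,\quad c_{[2]}(2c_{[2]}+3c_{[1]})=0,\\
\{2,1,-2\}: & c_{[1]}=c_{[-2]}=0 .
\end{array}\right.
\label{list}
\end{equation}
They integrated each case by linear equations, PII or elliptic functions.

The Painlev\'e test rejects a set of parameters as soon as one solution is
branched, so it says nothing about the other solutions. Constant-field solutions
are known for all $m$ \cite{BB}, but we know of no classification of the
meromorphic solutions off the list. For autonomous equations with finitely many
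Laurent series, such questions are settled by Eremenko's method \cite{Eremenko}.
Free Laurent coefficients have been handled in equations of low order by
constructing auxiliary functions explicitly \cite{HW,MH}. The system (\ref{sys})
has arbitrary order and free coefficients, and (\ref{int}) depends on $x$. Here
the explicit constructions are replaced by a dimension count, which works for
all $m$ at once.

\section{Meromorphic solutions. Results and procedure}

From now on, a \emph{solution} is meromorphic in $\CC$. As in \cite{Leuchtag},
the sums $a_q=\sum_i\nu_i^qn_i$ satisfy
\begin{equation}
a_1=p',\qquad p\,a_{q+1}=a_q'+\sum_i\nu_i^qc_i .
\label{vdm}
\end{equation}
If $p\not\equiv0$, Vandermonde inversion expresses the $n_i$ rationally in $p$
and its derivatives. If $p\equiv0$, the $n_i$ are linear. A solution is
therefore rational or transcendental according as $p$ is.

\begin{theorem}\label{T1}
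If (\ref{sys}) has a transcendental solution, then $m\le4$ and one of the
following holds:
\begin{enumerate}
\item[(a)] the parameters belong to the list (\ref{list});
\item[(b)] $C=0$, the valences are not proportional to a subset of
$\{\pm1,\pm2\}$, and the solution is elliptic or rational in one exponential
$e^{kx}$.
\end{enumerate}
\end{theorem}

On the list with $C\ne0$, the reductions in \cite{CRS} provide transcendental
solutions. Thus, \emph{for $C\neq0$, the system has the Painlev\'e property if
and only if it has one transcendental meromorphic solution}. The next result
shows that (b) does occur. We put $\mu_i=1/\nu_i$ and read indices modulo $3$.

\begin{theorem}\label{T2}
Let $m=3$, $\mu_1+\mu_2+\mu_3=0$ and $\kappa\ne0$. Let $\wp$ be the Weierstrass
function with $\wp'^2=4\wp^3+\kappa^2$, choose $\tau$ with $\wp(\tau)=0$,
$\wp'(\tau)=\kappa$, and put $x_i=x_0+i\tau$ for $i=1,2,3$. Then
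\begin{equation}
\begin{gathered}
n_i=2\mu_i^2\,\wp(x-x_i),\qquad c_i=2\kappa\mu_i(\mu_{i-1}-\mu_{i+1}),\\
p=\frac{\mu_i\wp'(x-x_i)+\kappa(\mu_{i-1}-\mu_{i+1})}{\wp(x-x_i)}
\end{gathered}
\label{ell}
\end{equation}
solves (\ref{sys}), with $p$ independent of $i$. Conversely, for any $m$, if no
valence is twice another, every transcendental solution off the list is of this
form.
\end{theorem}

\begin{theorem}\label{T3}
For $m\ge7$, every solution either has constant $p$ or is given, for some $j$
and $x_0$, by
\begin{equation}
p=-\frac{2\mu_j}{x-x_0},\qquad
n_i=\frac{2\mu_j^2\,\delta_{ij}}{(x-x_0)^2}+e_i(x-x_0),
\label{onepole}
\end{equation}
where $\sum_i\nu_ie_i=0$ and $c_i=-(1+2\nu_i/\nu_j)e_i$. This is false for $m=6$.
\end{theorem}

The proofs proceed in four steps.
\begin{enumerate}
\item Jensen's formula shows that certain types of pole must occur in positive
proportion (Section \ref{poles}).
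\item This forces algebraic relations among the fields. For valences off the
list, the simplified system of \cite{CRS} is incompatible with these relations
unless (b) holds (Section \ref{charges}).
\item For valences on the list, the poles that must occur impose the listed
conditions on the fluxes (Section \ref{fluxes}).
\item The periodic and rational solutions are examined (Section \ref{cases}).
\end{enumerate}

\section{The poles and their distribution}\label{poles}

Let $x_0$ be a pole of some component and put $\chi=x-x_0$. The equations for
the $n_i$ are linear, so $p$ has a pole at $x_0$. By (\ref{int}), so has some
$n_i$. Whenever $n_i$ has order $k\le0$,
\[
\nu_ip=(n_i'+c_i)/n_i=k/\chi+O(1).
\]
Hence the pole of $p$ is simple, no $n_i$ has order $0$, and the poles of
different $n_i$ have different orders. By (\ref{int}) the highest of these poles
is double. If it belongs to $n_j$, we say that $x_0$ has \emph{type} $\nu_j$.
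Then
\[
p=\sum_{k\ge0}p_k\chi^{k-1},\quad n_i=\sum_{k\ge0}n_{i,k}\chi^{k-2},\qquad
p_0=-2\mu_j,\quad n_{i,0}=2\mu_j^2\delta_{ij},
\]
and, with $\gamma_i=2\nu_i/\nu_j$,
\begin{equation}
(k-2+\gamma_i)\,n_{i,k}=\nu_i\sum_{l=1}^kp_l\,n_{i,k-l}-c_i\delta_{k3}.
\label{rec}
\end{equation}
Four local facts will be needed.

\begin{enumerate}
\item[(L1)] Every $n_i$ with $i\ne j$ vanishes at $x_0$, except that an ion with
$\gamma_i=1$ may have a simple pole. Since $n_j$ has residue $2\mu_jp_1$ and
$p'$ has none, this simple pole is present exactly when $p_1\neq0$. We call
$x_0$ \emph{mixed} if $p_1\ne0$ and \emph{pure} otherwise.

\item[(L2)] If $c_i=0$, then $n_i$ has order $-\gamma_i$, which must be an
integer $\ge-2$.

\item[(L3)] At a pure pole, (\ref{rec}) gives $(1+\gamma_i)n_{i,3}=-c_i$ and
$(2+\gamma_i)n_{i,4}=0$ for $i\ne j$, and $3n_{j,3}=2\mu_jp_3-c_j$. If no
$\gamma_i$ equals $-1$, the relation $2p_3=\sum_i\nu_in_{i,3}$ then yields
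\[
4p_3=-3\sum_{i=1}^m\frac{\nu_ic_i}{1+\gamma_i}.
\]

\item[(L4)] Let $\gamma_i$ be a negative integer and
$E=\chi^{\gamma_i}\exp(-\nu_i\sum_{k\ge1}p_k\chi^k/k)$. Then $(n_iE)'=-c_iE$, so
$c_iE$ has no residue. Thus $c_i=0$ if $\gamma_i=-1$, $c_ip_1=0$ if
$\gamma_i=-2$, and $c_ip_3=0$ if $\gamma_i=-4$ and the pole is pure.
\end{enumerate}

The global input is the following lemma, proved in the Appendix.

\begin{lemma}\label{dens}
For a transcendental solution there are numbers $d_j\ge0$ with $\sum_jd_j=1$
and the following properties.
\begin{enumerate}
\item[(i)] If $d_j>0$, there are infinitely many poles of type $\nu_j$.
\item[(ii)] Let $F$ be a polynomial in $x,p,n_1,\dots,n_m$ which does not vanish
identically on the solution. If, for each $j$, $F$ has order at least $v_j$ at
every pole of type $\nu_j$, then $\sum_jv_jd_j\le0$.
\end{enumerate}
\end{lemma}

Take $F=n_i$. By (L1), every $n_i$ must have a pole, and
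\begin{equation}
3d_i+2d_{[2\nu_i]}\ge1,
\label{ineq}
\end{equation}
where $d_{[s]}=0$ if $s$ is not a valence. Call $\nu_i$ \emph{leading} if
$2\nu_i$ is not a valence. A leading valence has $d_i\ge1/3$, so infinitely many
poles have its type.

Summing (\ref{ineq}) gives $m\le3+2\sum_id_{[2\nu_i]}\le5$. If $m=5$, equality
holds throughout. Then every $d_i\le1/3$, and hence every $d_i\ge1/9$. But
$\sum_id_{[2\nu_i]}=1$ forces $d_i=0$ for a valence of least modulus. This
contradiction proves $m\le4$.

\section{Constraints on the charges}\label{charges}

Consider a transcendental solution whose valences are not proportional to a
subset of $\{\pm1,\pm2\}$. We prove that (b) holds.

Scale a valence of greatest modulus to $2$. Some valence is then not an integer.
If there is such a valence other than $-3/2$, call it $b$. Otherwise multiply
all valences by $-4/3$, so that $-3/2$ becomes $2$ and the others lie in
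$\{\pm4/3,\pm8/3\}$, and take $b=-8/3$. In both cases $2$ is leading, the
integer valences lie in $\{\pm1,\pm2\}$, and
\begin{equation}
b\notin\mathbb Z,\qquad b\notin\{-\tfrac32,-\tfrac52,-\tfrac72,\dots\}.
\label{bchoice}
\end{equation}
Poles of type $2$ occur, so $c_{[b]}\neq0$ by (L2).

\subsection{The free coefficients}

Let $S$ consist of $0$ and those of $1,-1,-2$ that are valences. At a pole $x_0$
of type $2$, put $y_0=L(x_0)$. For the other $s\in S$, let $y_s$ be the
coefficient of $\chi^{-s}$ in $n_{[s]}$. Give $y_s$ the weight $2-s$.

For $\nu_i\ne2$, (\ref{rec}) determines $n_{i,k}$ from earlier coefficients,
unless $k=2-\nu_i$, when it is one of the $y_s$. The recurrence for $n_{[2]}$
and (\ref{int}) then determine $kn_{[2],k}-p_k$ and $n_{[2],k}+p_k$. By
induction, $p_k$ and $n_{i,k}$ are fixed polynomials in $y=(y_s)$ of weight at
most $k$. Moreover $n_{[b],k}$ has weight at most $k-3$, and vanishes for $k<3$.

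Accordingly, put $\omega(p)=1$, $\omega(n_{[b]})=-1$, and $\omega(f)=2$ when $f$
is $L$ or another $n_i$. The coefficient of $\chi^l$ in each field $f$ has
weight at most $l+\omega(f)$. Keeping only the terms of exactly that weight
defines the \emph{leading series} $\bar f$. These obey the same recurrences with
$C$ and the fluxes deleted, except that $c_{[b]}$ survives in the equation for
$\bar n_{[b]}$. The deleted system is the simplified system of \cite{CRS}, and
we integrate it as is done there. Define $W=\chi+O(\chi^2)$ by
\[
W'^2=Q(W),\qquad Q(w)=1+2\sum_{s\in S}y_sw^{2-s}.
\]
Then
\begin{equation}
\bar p=-\frac{W'}{W},\quad \bar L=y_0,\quad \bar n_{[2]}=\frac1{2W^2},\quad
\bar n_{[s]}=y_sW^{-s},\quad \bar n_{[b]}=-c_{[b]}H(W),
\label{lead}
\end{equation}
where $H(w)$ is the unique power series satisfying
\begin{equation}
\frac{dH}{dw}+\frac bwH=Q(w)^{-1/2}.
\label{Heq}
\end{equation}

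Let $Y$ be the set of values taken by $y$ at the poles of type $2$. Let $I$ be
the ideal of polynomials vanishing on $Y$, and $\delta$ the dimension of the
Zariski closure of $Y$. We use two standard facts on Hilbert functions
\cite{Eisenbud}. The polynomials of weight at most $k$ span a space of dimension
$O(k^\delta)$ modulo $I$. The common zero set of the top-weight parts of the
elements of $I$ also has dimension $\delta$.

\subsection{Algebraic relations}

The first lemma uses the auxiliary-polynomial device of transcendence theory.

\begin{lemma}\label{rel}
Any $\delta+2$ of the functions $L,p,n_1,\dots,n_m$ are algebraically dependent
over $\CC$.
\end{lemma}

\begin{proof}
Let $F$ be a polynomial of degree at most $D$ in these $\delta+2$ functions. It
has order at least $-2D$ at every pole. At a pole of type $2$, its coefficient
of $\chi^l$ is a polynomial in $y$ of weight at most $l+2D$. Require this
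polynomial to lie in $I$ for $-2D\le l\le4D$. These are $O(D^{\delta+1})$ linear
conditions on $\binom{D+\delta+2}{\delta+2}$ unknowns, so a nonzero $F$
satisfies them when $D$ is large. Since $d_{[2]}\ge1/3$,
\[
(4D+1)\,d_{[2]}-2D\,(1-d_{[2]})>0 .
\]
By Lemma \ref{dens}, $F$ vanishes identically on the solution.
\end{proof}

\begin{lemma}\label{alg}
Let $\Omega\supset\CC$ be an algebraically closed field, and let
$Q\in\Omega[w]$ satisfy $Q(0)=1$ and $1\le\deg Q\le4$. If $b$ satisfies
(\ref{bchoice}) and (\ref{Heq}) has a solution algebraic over $\Omega(w)$, then
$b=-1/2$ and $Q=(1+\alpha w)^3$ with $\alpha\neq0$.
\end{lemma}

\begin{proof}
The function $U=H\sqrt Q$ satisfies $U'+(b/w-Q'/2Q)U=1$. Averaging over its
conjugates gives a rational solution, again called $U$. Write the equation as
\[
\frac{U'}U-\frac{Q'}{2Q}+\frac bw=\frac1U .
\]
Where $U$ has order $k\le0$, the left side has no residue. At $w=0$ this would
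give $k+b=0$, which is impossible. Elsewhere it says that $Q$ has order $2k$, so
$k=0$ and $Q\ne0$ there. Thus $U$ is a polynomial that vanishes at $0$ and at
every root of $Q$. In particular $\deg U\ge2$, and the terms in $1/w$ at
infinity give
\[
b=\tfrac12\deg Q-\deg U .
\]
By (\ref{bchoice}) this requires $\deg Q=3$ and $\deg U=2$. Then $b=-1/2$ and
$Q$ has only one root.
\end{proof}

\subsection{Finiteness of $Y$}

Suppose that $\delta\ge1$. Choose a $\delta$-dimensional irreducible component
$Z$ of the zero set of the top-weight parts of $I$. Let $\Omega$ be an algebraic
closure of the function field of $Z$, and regard (\ref{lead}) as elements of
$\Omega((\chi))$. The $y_s$ do not all vanish on $Z$, so $Q\in\Omega[w]$ is not
constant.

We claim that $H$ is algebraic over $\Omega(w)$. Assume it is not. Then the
$y_s$, $W$ and $H(W)$ generate a field of transcendence degree $\delta+2$ over
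$\CC$. By (\ref{lead}) they are all algebraic over the field generated by the
leading series. Hence some $\delta+2$ fields $f_1,\dots,f_{\delta+2}$ have
algebraically independent leading series.

Lemma \ref{rel} gives a relation $F(f_1,\dots,f_{\delta+2})=0$. Let $F^*\neq0$
be the part of $F$ of highest weight, say $D$, for the weights $\omega$. The
coefficient of $\chi^l$ in $F(f)$ lies in $I$ and has weight at most $l+D$. Its
part of weight $l+D$ therefore vanishes on $Z$. That part is the coefficient of
$\chi^l$ in $F^*(\bar f)$. So $F^*(\bar f)=0$, and this contradiction proves the
claim.

By Lemma \ref{alg}, $b=-1/2$ and $Q=(1+\alpha w)^3$. In particular, $1$ and $-1$
are valences and $y_1y_{-1}\ne0$ in $\Omega$. At a pole of type $2$, (L4) gives
$c_{[-1]}=0$. By (L2) there is then no pole of type $-1/2$, since $n_{[-1]}$
would have order $-4$ there. But $n_{[-1/2]}$ has a pole, so some pole of type
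$-1$ is mixed. At that pole $\gamma_{[1]}=-2$, and (L4) gives $c_{[1]}=0$.
It follows that $n_{[1]}n_{[-1]}$ is constant, so $y_1y_{-1}$ is constant on
$Y$. Its top-weight part $y_1y_{-1}$ must then vanish on $Z$, a contradiction.

Therefore $\delta=0$, and $Y$ is finite. There are infinitely many poles of type
$2$, and $y_0=Cx_0+K$ at each, so $C=0$. By Lemma \ref{rel}, the field
$\CC(p,n_1,\dots,n_m)$ has transcendence degree one. It contains $p'$, so $p$
and $p'$ satisfy a polynomial equation with constant coefficients. By the
classical theorem of Briot and Bouquet (see \cite{ELN}), a meromorphic solution
of such an equation is rational, rational in an exponential, or elliptic.
Together with (\ref{vdm}), this proves (b).

\section{Constraints on the fluxes}\label{fluxes}

Now consider a transcendental solution whose valences are proportional to a
subset of $\{\pm1,\pm2\}$. After scaling they form one of the seven sets in
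(\ref{list}). Three sets carry no condition. For the other four we use the fact
that poles of every leading type occur.

If $-1$ is a valence, (L4) at a pole of type $2$ gives $c_{[-1]}=0$.

For $\{2,-1\}$ and $\{2,1,-1\}$, the valence $-1$ is leading and poles of its
type are pure. There $\gamma_{[2]}=-4$, and (L3) gives
$4p_3=2c_{[2]}+3c_{[1]}$, with $c_{[1]}$ read as $0$ in the two-ion case. By
(L4), $c_{[2]}(2c_{[2]}+3c_{[1]})=0$.

For $\{2,1,-2\}$ and $\{2,1,-1,-2\}$, (L4) at a pole of type $-2$ gives
$c_{[1]}=0$. By (L2), $n_{[1]}$ then has a simple pole at each pole of type $2$.
These poles are therefore mixed, and (L4) gives $c_{[-2]}=0$. In the four-ion
case, reversing all signs gives $c_{[2]}=0$ as well.

These are the conditions (\ref{list}), and Theorem \ref{T1} is proved.

\section{The $m$-ion cases off the list}\label{cases}

For the converse part of Theorem \ref{T2}, take a solution of kind (b) and
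assume that no valence is twice another. All poles are pure and all
$d_i\ge1/3$. So $m$ is $2$ or $3$, and poles of every type occur.

Let $\Lambda$ be the group of periods of the solution. If $\Lambda$ has rank
one, the solution is rational in a coordinate $t=e^{kx}$ on $\CC/\Lambda$, and
it is finite at $t=0,\infty$. Indeed, if $n_i$ had a pole of order $l$ there,
then $\nu_ip$ would tend to $\pm kl$. The orders of such poles would be
distinct and $p$ would be finite, contrary to (\ref{int}). Liouville's theorem
thus applies in both ranks. Below, $\wp$ may be a degenerate Weierstrass
function.

\subsection{$m=2$}

We may take $|\nu_1|>|\nu_2|$, and $2\nu_2/\nu_1$ is not an integer. The
expansions at a pole of type $\nu_1$ then depend only on $y_0=K$, so any two
such poles differ by a period. Place one at $0$ and let $\tau$ be a pole of type
$\nu_2$. Then $n_1=2\mu_1^2(\wp(x)-\wp(\tau))$. Its zeros have order at most
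$2<|2\nu_1/\nu_2|$, so $c_1\ne0$ by (L2).

By (L3), $n_1'$ has the same nonzero value $-c_1/(1+2\nu_1/\nu_2)$ at all poles
of type $\nu_2$. Since $n_1'$ is odd, the zero $-\tau$ of $n_1$ is not such a
pole. It is thus a regular point, where (\ref{sys}) gives $n_1'=-c_1$. Hence
$1+2\nu_1/\nu_2=-1$, that is, $\nu_2=-\nu_1$. This contradiction excludes $m=2$.

\subsection{$m=3$}

By (L1), $n_1n_2n_3$ has no poles, so it is a nonzero constant. The zeros of
each $n_i$ are therefore simple, and they are exactly the poles of the other two
types. If $c_1=0$, (L2) would give $\nu_2=\nu_3=-2\nu_1$. So $c_1\neq0$, and
likewise $c_2c_3\ne0$.

At a pole of type $\nu_1$, constancy of the product gives
$n_{2,4}/n_{2,3}+n_{3,4}/n_{3,3}=0$. At most one of $\gamma_2,\gamma_3$ equals
$-2$, so (L3) shows that $n_{2,4}=n_{3,4}=0$. By symmetry, $n_i''$ vanishes at
every zero of $n_i$. Hence $n_i''/n_i-3\nu_i^2n_i$ has no poles and is constant.
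Integration gives
\[
n_i=2\mu_i^2\big(\wp_i(x-x_i)-\text{const}\big)
\]
for some Weierstrass function $\wp_i$.

Modulo the periods of $\wp_1$, the zeros of $n_1$ are two points $x_1\pm\tau$,
at which $n_1'$ has opposite values. By (L3) these values are the distinct
numbers $-c_1/(1+2\nu_1/\nu_j)$, $j=2,3$. This gives $\mu_1+\mu_2+\mu_3=0$. It
also shows that the poles of types $\nu_2$ and $\nu_3$ are the translates of
those of type $\nu_1$ by $\tau$ and $-\tau$, for a suitable sign of $\tau$. So
the $\wp_i$ are one function $\wp$.

Since $n_2$ vanishes at $x_1$ and at $x_1-\tau$, we have $\wp(2\tau)=\wp(\tau)$.
Also $\wp''(\tau)=0$ and $\kappa:=\wp'(\tau)\ne0$. The duplication formula
\begin{equation}
\wp(2\tau)=-2\wp(\tau)+\frac{\wp''(\tau)^2}{4\wp'(\tau)^2}
\label{dup}
\end{equation}
now gives $\wp(\tau)=0$. Thus $g_2=0$ and $n_i=2\mu_i^2\wp(x-x_i)$. The values
of $c_i$ and $p$ in (\ref{ell}) follow from (L3) and (\ref{sys}).

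It remains to verify (\ref{ell}), and here no restriction on doubled valences is
needed. By (\ref{dup}), $\wp(2\tau)=0$, so $3\tau$ is a period. From
$\wp''=6\wp^2$,
\[
\wp(\chi)=\chi^{-2}+O(\chi^4),\qquad \wp(\pm\tau+\chi)=\pm\kappa\chi+O(\chi^4).
\]
Because $\sum\mu_i=0$, each of the three expressions for $p$ equals
$-2\mu_l/\chi+O(\chi^2)$ at $x_l$, for $l=1,2,3$. They have no other poles
modulo periods, so they coincide. The equations for the $n_i$ then hold by
construction. Finally, $p'-\sum\nu_in_i$ is elliptic, has no poles and vanishes
at $x_1$, so it is zero. Theorem \ref{T2} is proved.

The valences $(3,6,-2)$ and $(4,12,-3)$ are examples. Since
$n_1n_2n_3=-8\kappa^2(\mu_1\mu_2\mu_3)^2$, the three concentrations cannot all
be positive when the fluxes are real.

\subsection{$m\ge6$}

By Theorem \ref{T1}, every solution is now rational. If $n_i$ grows like $x^l$
with $l\ge2$, then $\nu_ip\sim l/x$. Such exponents are thus distinct for
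different $i$, which contradicts (\ref{int}). Hence every $n_i$ is $O(x)$. Let
$N$ be the number of poles of $p$.

If $N=0$, then $\nu_in_ip=n_i'+c_i$ is constant, and so is $p$. If $N=1$, by
(L1) some $n_i$ is a multiple of $x-x_0$. Then $p$ is a multiple of $1/(x-x_0)$,
the pole is pure, and (\ref{onepole}) follows.

If $N\ge2$, no $n_i$ can vanish at all the poles of $p$, so each $n_i$ has a
pole. By (L1), $m\le2N$. The product $\prod_in_i$ is $O(x^m)$ and has order at
least $m-5$ at each pole of $p$. Thus $N(m-5)\le m\le2N$. This is impossible for
$m\ge8$, and for $m=7$ it would give $2N=7$.

For $m=6$, let $\mu_1+\mu_2+\mu_3=0$, with the six valences $1/\mu_i$ and
$1/(2\mu_i)$ distinct. An example is $30,20,-12,15,10,-6$. Choose three points
with $x_{i+1}-x_i=\mu_{i-1}$ and put
\[
\chi_i=x-x_i,\quad \pi_i=\mu_{i+1}\mu_{i-1},\quad \Delta_i=\mu_{i+1}-\mu_{i-1},
\quad z_i=\frac{\chi_{i+1}\chi_{i-1}}{\chi_i}=\chi_i+\Delta_i-\frac{\pi_i}{\chi_i},
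\]
\[
p=\frac{2\mu_1\mu_2\mu_3}{\chi_1\chi_2\chi_3},\qquad
n_{[1/\mu_i]}=\frac{2\mu_i^2}{\pi_i^2}\,z_i(z_i-\chi_i),\qquad
n_{[1/(2\mu_i)]}=-\frac{8\mu_i^2\Delta_i}{\pi_i^2}\,z_i .
\]
With $g_i=z_i(z_i-\chi_i)$, differentiation gives $z_i'=z_ip/(2\mu_i)+1$ and
$g_i'=g_ip/\mu_i+\Delta_i$. So the six ion equations hold with constant fluxes.
The polar parts cancel in $G=p'-\sum\nu n_{[\nu]}$, which is therefore a
polynomial of degree at most one. Now $pG=(p^2/2-\sum n_{[\nu]}-Cx)'$ has no
residues, so $G$ vanishes at the three points $x_i$. Hence $G=0$, and we have a
solution with three poles. Theorem \ref{T3} is proved.

\section{Conclusion}

The list of \cite{CRS} governs individual solutions as well as the general one.
Off that list, every meromorphic solution is rational when $C\neq0$, and is
elliptic, trigonometric or rational when $C=0$. In particular, no further
Painlev\'e transcendent appears as a particular meromorphic solution.

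Two families have not been enumerated: the periodic solutions of kind (b) with
$m=3,4$ and one valence twice another, and the rational solutions with $m\le6$.
Single-valued solutions with essential singularities in the finite plane or with
natural boundaries lie outside the class considered.

\section*{Appendix. Proof of Lemma \ref{dens}}

Let $f$ range over those of $p$, $n_i$, $a_1,\dots,a_m$ that do not vanish
identically. After a translation, $0$ is neither a zero nor a pole of any $f$.
Put
\[
T(r)=\sum_fT(r,f),\qquad \ell=1+|x|+\sum_f\Big|\frac{f'}f\Big|,\qquad
M=\Big(1+\sum_i|n_i|^2\Big)^{1/2},
\]
where $T(r,f)$ is the Nevanlinna characteristic. The constants implied by
$\lesssim$ depend only on the solution.

\emph{A pointwise estimate.} If some $|n_i|\ge1$, then
$\nu_ip=n_i'/n_i+c_i/n_i$ gives $|p|\lesssim\ell$. Otherwise (\ref{int}) gives
the same bound. Induction in (\ref{vdm}) now yields
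$|p|^{q-1}|a_q|\lesssim\ell^{q+1}$ for $1\le q\le m$. By Vandermonde inversion,
$|p|^mM\lesssim\ell^{m+2}$. Since (\ref{sys}) implies
$|\nabla M|\lesssim|p|M+1$, we obtain
\begin{equation}
|\nabla M^{1/m}|\lesssim|p|M^{1/m}+1\lesssim\ell^3 .
\label{grad}
\end{equation}

\emph{Choice of paths.} By Borel's lemma \cite{Hayman}, there are arbitrarily
large $\rho$ with $T(\rho+3\epsilon)\le2T$, where $T=T(\rho)$ and
$\epsilon=1/(3T)$. The number $\sigma$ of zeros and poles $\xi$ of the functions
$f$ in $|x|\le\rho+2\epsilon$ is then $O(\rho T^2)$. The differentiated
Poisson--Jensen formula \cite{Hayman} gives
\[
\ell\lesssim\rho T^3+\sum_\xi\frac1{|x-\xi|}\qquad(|x|\le\rho+\epsilon).
\]
Choose $r\in[\rho,\rho+\epsilon]$ so that the circle $|x|=r$ is at distance
$\gtrsim\epsilon/(\sigma+1)$ from every $\xi$. Choose a radius whose direction
differs from every $\arg\xi$ by at least $\pi/(\sigma+1)$. The $|\xi|$ are
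bounded below, so this radius is at distance $\gtrsim1/(\sigma+1)$ from every
$\xi$. On both curves $\ell\le(\rho T)^{O(1)}$. Integrating (\ref{grad}) along
the radius and around the circle gives $|p|+M\le(\rho T)^{O(1)}$ on $|x|=r$.

\emph{Jensen's formula.} The solution is transcendental, so
$T(r)/\log r\to\infty$. Hence $\log^+|F|=o(T(r))$ uniformly on the chosen
circles, for every fixed polynomial $F$ in $x,p,n_i$. Let $N_j(r)$ be the
integrated counting function of the points of type $\nu_j$, and let
$N(r)=\sum_jN_j(r)$. All poles of the functions $f$ lie at these points and are
at most double. Thus $T(r)\le O(N(r))+o(T(r))$, so $T(r)=O(N(r))$ on the chosen
radii.

Pass to a subsequence on which each $N_j(r)/N(r)$ has a limit $d_j$. A type with
finitely many poles has $N_j(r)=O(\log r)$, which proves (i). For $F$ as in
(ii), Jensen's formula gives
\[
\sum_jv_jN_j(r)\le N(r,1/F)-N(r,F)\le\max_{|x|=r}\log|F|+O(1)\le o(N(r)).
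\]
Division by $N(r)$ proves (ii). \qed

\end{document}
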